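# Isomorphisms and automorphisms of regular semisimple Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify connected regular semisimple Hessenberg varieties up to isomorphism and compute their full automorphism groups, for every simple group and every Hessenberg space. Unless it is a flag variety, such a variety has the maximal torus as its connected automorphism group, and it determines the root system and the Hessenberg space. It also determines the semisimple element up to the obvious symmetries, with an explicit list of exceptions. These are the toric case, Möbius transformations in type A, inversion in types B, C and D, and two isolated cases in type G₂.

## 1. Introduction

Let $G$ be a complex simple adjoint group of rank $n\ge2$, with maximal torus $T$, roots $\Phi$, simple roots $\Delta$, highest root $\theta$ and Weyl group $W$. Let $B\supset T$ be the Borel subgroup of the negative roots. We write $\sigma_\gamma$ for the reflection in $\gamma$, and use Bourbaki's simple roots $\alpha_i$ and coordinates $\varepsilon_i$ [Bou].

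Let $I\subset\Phi^+$ be a lower order ideal containing $\Delta$, and put $H=\mathfrak b\oplus\bigoplus_{\gamma\in I}\mathfrak g_\gamma$. For regular $s\in\mathfrak t$, the *regular semisimple Hessenberg variety* is
$$X(s,I)=\{gB\in G/B:\ \mathrm{Ad}(g^{-1})s\in H\}.$$
It is a smooth projective $T$-variety of dimension $|I|$, and the condition $\Delta\subset I$ says that it is connected [DPS]. For $I=\Phi^+$ it is $G/B$. **Throughout, we assume $I\neq\Phi^+$.**

### Previous results

- For $I=\Delta$ the variety is the toric variety of the Weyl chambers, for every $s$ (De Mari–Procesi–Shayman [DPS, Theorem 11]).
- Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers [B+] treated codimension one. They proved $\mathrm{Aut}^0=T$ and computed the deformation space in all types. In type A they also found the isomorphism classes and the full automorphism groups. They describe this as a first step towards all regular semisimple Hessenberg varieties. Related results on hyperplane sections of adjoint varieties are in [BM, PZ].
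- In type A and any codimension, Jang, Kuroki, Masuda, Sato and Zeng [J+] showed that $T$ is the reductive part of $\mathrm{Aut}^0$, and gave an upper bound for the component group. Masuda, Sato and Zeng [MSZ] then proved $\mathrm{Aut}^0=T$ in type A, leaving the component group undetermined.

To our knowledge, the isomorphism problem was open for every non-toric $I$ of codimension at least two, even in type A. We solve it in all types and compute all the automorphism groups. We do not compute deformation spaces.

### Results

**Theorem 1.** *Every automorphism of $X(s,I)$ commuting with $T$ lies in $T$, and $\mathrm{Aut}^0X(s,I)=T$.*

Write $s\approx_I s'$ if $X(s,I)$ and $X(s',I)$ are $T$-equivariantly isomorphic. For a set $E$ of edges of the Dynkin diagram, put
$$I_E=\{\beta\in\Phi^+:\ \text{the support of }\beta\text{ contains no edge in }E\}.$$
In classical types put $s_i=\varepsilon_i(s)$. Call $s$ and $s'$ *inverse* if $s_is_i'$ is a nonzero constant independent of $i$. In type $B_n$ let $I^0$ be the set of positive roots of the form $\varepsilon_i-\varepsilon_j$ or $\varepsilon_i$.

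**Theorem 2.** *We have $s\approx_Is'$ if and only if $s'\in\mathbb C^*s$, or $I=\Delta$, or one of the following holds.*

| Type | Ideal | Relation between $s$ and $s'$ |
|---|---|---|
| $A_n$ | $I=I_E$ for some $E$ | $s_i'=M(s_i)$ for all $i$, for a Möbius transformation $M$ |
| $B_n$, $n\ge2$ | $I=I_E\cap I^0$ for some $E$ | inverse |
| $C_n$, $n\ge3$ | $I=I_E$ for some $E$ | inverse |
| $D_n$, $n\ge4$ | $I=I_E$, where $E$ contains both fork edges or neither | inverse |
| $G_2$ | $I$ has 3 or 4 elements | they span the two isotropic lines of the Killing form on $\mathfrak t$ |

*The fork edges are $\{\alpha_{n-2},\alpha_{n-1}\}$ and $\{\alpha_{n-2},\alpha_n\}$. For $D_4$ any labelling of the three end nodes may be used.*

**Theorem 3.** *Let $X(s',I')$ be a second such variety, for a group with root system $\Phi'$ and Weyl group $W'$. Then $X(s,I)\cong X(s',I')$ if and only if there is an isomorphism of root systems $\varphi:\Phi\to\Phi'$ with $\varphi(I)\in W'\cdot I'$ and $\varphi(s)\approx_{I'}s'$. Moreover,*
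$$\mathrm{Aut}\,X(s,I)/T\ \cong\ \{\varphi\in\mathrm{Aut}\,\Phi:\ \varphi(I)\in W\cdot I,\ \ \varphi(s)\approx_Is\}.$$

Here is the specialization to type A. Let $\mathrm{Hess}(S,h)=\{V_\bullet: SV_i\subset V_{h(i)}\}\subset \mathrm{Fl}(\mathbb C^N)$, and let $h^t$ be the image of $h$ under the diagram automorphism. Put $\mathcal A_h=\mathrm{PGL}_2$ if the ideal of $h$ has the form $I_E$, that is, if the variety is cut out by conditions of the form $SV_i\subset V_{i+1}$. Otherwise let $\mathcal A_h$ be the affine group of the line.

**Corollary 4.** *Suppose $\mathrm{Hess}(S,h)$ is connected and $h\ne(2,3,\dots,N,N),(N,\dots,N)$. It is isomorphic to $\mathrm{Hess}(S',h')$ if and only if $h'\in\{h,h^t\}$ and some element of $\mathcal A_h$ carries the spectrum of $S$ to that of $S'$. Its automorphism group modulo $T$ is the stabilizer of the spectrum in $\mathcal A_h$, times $\mathbb Z/2$ if $h=h^t$.*

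For example, the varieties with $h=(2,4,4,4)$ are classified by the $j$-invariant of the four eigenvalues.

### Method

Our method has a parallel in the work of Lesnevich [L]. He describes $H^2_T$ by degree-one splines, which are functions on $W$ subject to conditions along edges. He shows that they depend only on which of the rank-two roots $\sigma_{\alpha_i}\alpha_j$ lie in $I$.

We attach to an equivariant isomorphism a multiplicative analogue of such a spline: a function $\tau:W\to T$ read off from its differentials at the fixed points. The jumps of $\tau$ along the Cayley graph are again prescribed by the rank-two part of $I$ (Proposition 3.2). They now also involve $s$ and $s'$, and consistency forces the relations in Theorem 2.

## 2. Charts and walls

Fix root vectors $e_\gamma$ and put $X=X(s,I)$. If $N$ is a unipotent subgroup normalized by $T$, then $u\mapsto \mathrm{Ad}(u^{-1})s-s$ is a $T$-equivariant isomorphism of varieties $N\to\mathrm{Lie}\,N$. This standard fact follows by induction on height, since $s$ is regular.

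For $w\in W$ let $N_w$ be the unipotent group with roots $w\Phi^+$, and let $X_w=X\cap N_wwB/B$. The equation
$$\mathrm{Ad}(u^{-1})s=s+\sum_{\gamma\in wI}x^w_\gamma e_\gamma\qquad(u\in N_w,\ uwB\in X)$$
identifies $X_w$ with the $T$-module $\bigoplus_{\gamma\in wI}\mathfrak g_\gamma$. These open sets cover $X$. We say that $x^w_\gamma$ has weight $\gamma$, and write $x_\gamma=x^1_\gamma$.

**Symmetry.** Translation by a representative of $w$ identifies $X(w^{-1}s,I)$ with $X(s,I)$. So a statement proved in the chart $X_1$ also holds in $X_w$, with every root $\gamma$ replaced by $w\gamma$. In particular, *each identity below holds together with all its $W$-translates.*

Fix $a\in\Delta$ and put $\sigma=\sigma_a$. The set $\Phi^+\setminus\{a\}$ is a union of $a$-strings. For $\gamma\in I\setminus\{a\}$, let $q(\gamma)$ be the number of roots in the $a$-string through $\gamma$ that are not in $I$, and put $\gamma^*=\gamma+q(\gamma)a$. Then $\gamma\mapsto\gamma^*$ is a bijection from $I\setminus\{a\}$ to $\sigma I\setminus\{-a\}$.

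**Lemma 2.1.** *After a rescaling of root vectors that does not depend on $s$, there are homogeneous coordinates $(t,g_\gamma)$ on $X_1$ and $(t^*,g^*_\gamma)$ on $X_\sigma$, with $\gamma\in I\setminus\{a\}$, such that*
$$t=\frac{x_a}{a(s)},\qquad t^*=-\frac{x^\sigma_{-a}}{a(s)},\qquad g_\gamma\equiv x_\gamma \bmod t,\qquad g_\gamma^*\equiv x^\sigma_{\gamma^*}\bmod t^*,$$
$$t^*=1/t,\qquad g_\gamma^*=t^{q(\gamma)}g_\gamma .$$

*Proof.* Let $e_a,a^\vee,e_{-a}$ be an $\mathfrak{sl}_2$-triple, and let $N$ have roots $\Phi^+\setminus\{a\}$. Points of the two charts are written uniquely as $u\exp(te_a)B$ and $u\exp(t^*e_{-a})\sigma B$ with $u\in N$. These points coincide when $t^*=1/t$.

Put $v=\mathrm{Ad}(u^{-1})s-s$. Since $\mathrm{Ad}(\exp(-te_a))s=s+t\,a(s)e_a$, and similarly for $-a$, we get the stated formulas for $t$ and $t^*$, and
$$v=\mathrm{Ad}(\exp te_a)\sum_{\gamma\ne a}x_\gamma e_\gamma=\mathrm{Ad}(\exp t^*e_{-a})\sum_{\gamma\neq-a}x^\sigma_\gamma e_\gamma .$$

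Take a string $\gamma_j=\gamma_0+ja$, $0\le j\le m$, with exactly $k\geq1$ members in $I$, and put $q=m+1-k$. Identify its span with binary forms of degree $m$, with $e_{\gamma_j}=Z^jY^{m-j}$. Here $\exp te_a$ acts by $Y\mapsto Y+tZ$, and $\exp t^*e_{-a}$ by $Z\mapsto Z+t^*Y$. The corresponding component of $v$ is $(Y+tZ)^qg=(Z+t^*Y)^qg^*$, where
$$g=\sum_{j<k}x_{\gamma_j}Z^j(Y+tZ)^{k-1-j},\qquad g^*=\sum_{j<k}x^\sigma_{\gamma_{j+q}}(Z+t^*Y)^jY^{k-1-j}.\tag{1}$$
Hence $g^*=t^qg$. Define $g_{\gamma_j}$ and $g^*_{\gamma_j}$ as the coefficients of $Z^jY^{k-1-j}$ in $g$ and $g^*$. Both changes of coordinates are unitriangular. ∎

We call these the *$a$-adapted coordinates*. Rescaling root vectors affects none of the arguments below.

**Lemma 2.2.** *If $\beta,\gamma_1,\dots,\gamma_d\in I\setminus\{a\}$ and $\beta=pa+\sum\gamma_i$ with an integer $p\ge0$, then $\sum q(\gamma_i)\le q(\beta)$.*

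*Proof.* Increasing $p$, we may assume that each $\gamma_i$ is the bottom of its string and that $\beta$ is the highest member of its string in $I$. Suppose the string of $\gamma_i$ has $m_i+1$ members, $k_i$ of them in $I$. Suppose $k$ members of the string of $\beta$ lie in $I$. Pairing with $a^\vee$ gives
$$q(\beta)=\sum m_i-2p+k-1.$$

If $q(\gamma_i)>0$, then $\gamma_i+k_ia$ is a root outside $I$, so it is not $\le\beta$. Hence $p<k_i\le m_i$ and $q(\gamma_i)\le m_i-p$. This proves the lemma unless exactly one $q(\gamma_i)$, say $q(\gamma_1)$, is positive. It also proves it if $p=0$, and the case $d=1$ is trivial.

In the remaining case $1\le p<k_1\le m_1$ and $d\ge2$, so $\Phi$ is not simply laced and $a$ is short. In type $G_2$ this forces $\beta=\theta\notin I$, which is impossible. Thus $p=1$, $k_1=m_1=2$, $q(\gamma_1)=1$, and $q(\beta)=\sum_{i\ge2}m_i+k-1$.

We may assume $m_i=0$ for $i\ge2$, and must show $k\ge2$. Since $\gamma_1+2a\not\le\beta$, the supports of $\gamma_2,\dots,\gamma_d$ avoid $a$. Since $m_i=0$, these supports are orthogonal to $a$.

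Comparable positive roots are joined by a chain of roots with simple differences. So $\mathfrak g_\beta$ is the image of $\mathfrak g_{\gamma_1+a}$ under a product of operators $\mathrm{ad}\,e_b$, with $b\in\Delta$ orthogonal to $a$. This product commutes with the $\mathfrak{sl}_2$ of $a$, so it is injective on the irreducible module spanned by the string of $\gamma_1$. Hence $\beta-a$ is a root and $k\ge2$. ∎

## 3. The spline of an isomorphism

Let $f:X\to X'=X(s',I)$ be a $T$-equivariant isomorphism. The fixed point $wB$ is determined by its set of tangent weights $wI$. The chart $X_w$ consists of the points whose orbit closure contains $wB$. So $f(X_w)=X'_w$.

For a function $y$ on a chart of $X$, let $y'$ be the function defined by the same formula with $s'$ in place of $s$. We say that $f$ *multiplies $y$ by $c$* if $f^*y'=cy$.

For a nonzero multiple $\gamma$ of a root, put $\rho(\gamma)=\gamma(s')/\gamma(s)$. For $\gamma\in wI$ define $\mu_w(\gamma),\lambda_w(\gamma)\in\mathbb C^*$ by
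$$f^*(x^w_\gamma)'=\mu_w(\gamma)x^w_\gamma+(\text{terms of degree}\ge2),\qquad \mu_w(\gamma)=\lambda_w(\gamma)\rho(\gamma).$$
View $T$ as $\mathrm{Hom}(\mathbb Z\Phi,\mathbb C^*)$. Define $\tau_w\in T$ by $\tau_w(wa)=\lambda_w(wa)$ for all $a\in\Delta$.

**Proposition 3.1.** *Let $a\in\Delta$ and use $a$-adapted coordinates. Then $f$ multiplies $t$ by $\tau_1(a)$. Each $f^*g_\beta'$ is a polynomial in the $g_\gamma$ alone, and $f^*(g^*_\beta)'$ is $\tau_1(a)^{q(\beta)}$ times the same polynomial in the $g_\gamma^*$. In particular,*
$$\tau_{\sigma_a}(a)=\tau_1(a),\qquad \mu_{\sigma_a}(\gamma^*)=\tau_1(a)^{q(\gamma)}\mu_1(\gamma)\quad(\gamma\in I\setminus\{a\}).\tag{2}$$

*Proof.* The only monomial of weight $a$ is $t$. A monomial $t^p\prod g_{\gamma_i}$ in $f^*g'_\beta$ contributes
$$\tau_1(a)^{q(\beta)}\,t^{\,p+q(\beta)-\sum q(\gamma_i)}\prod g^*_{\gamma_i}$$
to $f^*(g_\beta^*)'$, and distinct monomials remain distinct. Regularity along $t^*=0$ forces the exponent of $t$ to be $\le0$. By Lemma 2.2, $p=0$ and $\sum q(\gamma_i)=q(\beta)$. ∎

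Let $\{a,b\}$ be an edge of the Dynkin diagram with $|a|\le|b|$. Put $m=-\langle b,a^\vee\rangle$, and let $k$ be the number of roots among $b,b+a,\dots,b+ma$ that lie in $I$. Call the edge *empty* if $k=1$, *full* if $k=m+1$, and *partial* otherwise. Only a multiple edge can be partial.

For a nonempty edge and $0\le j\le\min(2,k-1)$, put
$$\delta_j=jma+(k-1)b .$$
By inspection, each $\delta_j$ is a nonzero multiple of a root. Also $\sigma_a\delta_j=\delta_{k-1-j}$ whenever both are defined.

**Proposition 3.2.** *Let $a,b\in\Delta$ be distinct.*

1. *If they are not adjacent, then $\tau_{\sigma_a}(b)=\tau_1(b)$.*
2. *If $\{a,b\}$ is an empty edge, with $a$ either endpoint, then $\tau_{\sigma_a}(b)=\tau_1(b)\rho(b)/\rho(\sigma_ab)$.*
3. *If $\{a,b\}$ is a nonempty edge with $|a|\le|b|$, then*
$$\mu_1(b+ja)=\tau_1(b+ja)\rho(\delta_j)\qquad(0\le j\le\min(2,k-1)),\tag{3}$$
$$\tau_{\sigma_a}(b)=\tau_1(b),\qquad \tau_{\sigma_b}(a)=\tau_1(a)\rho(\delta_1)/\rho(a+b),\tag{4}$$
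$$\rho(\delta_1)\rho(\sigma_b\delta_1)=\rho(a)\rho(a+b).\tag{5}$$

For a full edge $\delta_1=m(a+b)$, so both jumps in (4) are trivial.

*Proof.* Parts 1 and 2 are (2) with $\gamma=b$, since in those cases $b^*=\sigma_ab$.

For part 3, normalize the string of $b$ as in (1), so that $[e_a,e_b]=me_{a+b}$. Put $t=x_a/a(s)$ and $u=x_b/b(s)$. Let $g_j$ be the $a$-adapted coordinate of weight $b+ja$.

The $b$-string through $a$ is $\{a,a+b\}$. If $k\ge3$, the $b$-string through $2a+b$ is a single root. So the $b$-adapted coordinates of weights $a$, $a+b$ and $2a+b$ are $x_a$, $h_1=x_{a+b}-mux_a$ and $h_2=x_{2a+b}$. From (1),
$$g_1=h_1+\delta_1(s)\,tu,\qquad g_2=h_2+(k-2)\bigl(th_1+\tfrac12\delta_2(s)\,t^2u\bigr),\tag{6}$$
where the second formula applies when $k\ge3$.

By Proposition 3.1, $f$ multiplies $g_j$ by $\mu_1(b+ja)$ and $h_1$ by $\mu_1(a+b)$, while $f^*h_2'$ does not involve $u$. Comparing the coefficients of $tu$ and $t^2u$ in (6) gives (3) for $j=1,2$. The case $j=0$ is the definition of $\tau_1$.

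Apply (2) for the root $a$ to $\gamma=a+b$. Here $\gamma^*=\sigma_a(b+(k-2)a)$ and $\sigma_a\delta_{k-2}=\delta_1$. So (3), used at $1$ and at $\sigma_a$, gives $\tau_{\sigma_a}(\gamma^*)=\tau_1(\gamma^*)$. This is the first half of (4).

Next, (2) for the root $b$ gives $\tau_{\sigma_b}(a+b)=\lambda_{\sigma_b}(a+b)=\lambda_1(a+b)$. With (3), this is the second half of (4). Multiplying it by its $\sigma_b$-translate gives (5). ∎

We now give two criteria for $s'$ to be proportional to $s$. Note that if $\rho$ has the value $c$ on some roots, then it has the value $c$ on all roots in their span.

**Lemma 3.3.** *Let the roots $\gamma,\gamma'$ span a plane that meets $\Phi$ in an irreducible root system $\Psi$. If $\rho(w\gamma)=\rho(w\gamma')$ for all $w\in W$, then $s'\in\mathbb C^*s$.*

*Proof.* Call an edge *good* if $\rho$ is constant on every $W$-conjugate of its rank-two subsystem. The system $\Psi$ is conjugate to the subsystem of an edge [Bou, VI.1.7], so some edge is good.

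Let $\{a,b\}$ be good and let $\{b,c\}$ be another edge. Since $\sigma_ca=a$, the function $\rho$ takes one value on $wa$, $wb$ and $w\sigma_cb$, hence also on $wc$. So $\{b,c\}$ is good. Thus all edges are good, and $\rho$ is constant on $\Delta$. ∎

**Lemma 3.4.** *Let $J\subset\Delta$ be connected with all its edges full, and let $\Phi_J$ be its root system. Then $\lambda_w(w\beta)=\tau_w(w\beta)$ for all $w\in W$ and $\beta\in I\cap\Phi_J$. If $\Phi_J^+\not\subset I$, then $s'\in\mathbb C^*s$.*

*Proof.* By (2) and Proposition 3.2, $\tau_{w\sigma_a}$ and $\tau_w$ agree on $\mathbb ZJ$ for $a\in J$.

We induct on the height of $\beta$. If $\beta$ is not simple, choose $a\in J$ with $\langle\beta,a^\vee\rangle>0$. Either $\beta$ is the top of its $a$-string, or this is the four-term string of $G_2$, which lies in $I$ by fullness. In both cases $q(\beta)=0$, so $\lambda_w(w\beta)=\lambda_{w\sigma_a}(w\beta)$ by (2). Now $w\beta=w\sigma_a(\sigma_a\beta)$, and $\sigma_a\beta$ has smaller height. This proves the first claim.

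If $\Phi_J^+\not\subset I$, write a minimal root of $\Phi_J^+\setminus I$ as $\gamma+a$ with $\gamma\in I$ and $a\in J$. Then $q(\gamma)>0$. By the first claim, (2) becomes $\rho(\gamma^*)=\rho(\gamma)$. Apply Lemma 3.3. ∎

## 4. Proofs of Theorems 1 and 3

### The centralizer of $T$

Let $s'=s$, so that $\rho=1$. By (2) and Proposition 3.2, $\tau$ is constant. Composing $f$ with an element of $T$, we may assume $\tau=1$.

We use the following observation twice. If $\gamma\in I$ is not simple and $a\in\Delta$ has $\langle\gamma,a^\vee\rangle>0$, then $\sigma_a\gamma^*$ is an element of $I$ of smaller height than $\gamma$.

First, with (2) and induction on height, it gives $\mu_w(w\gamma)=1$ for all $w$ and $\gamma$. So $f$ has identity differential at every fixed point.

Suppose $f\neq\mathrm{id}$. Let $d\ge2$ be the least degree of a monomial occurring in any $f^*x^w_\beta-x^w_\beta$. The degree-$d$ part of $f-\mathrm{id}$ at a fixed point is unchanged by coordinate changes tangent to the identity, so it can be read in any adapted coordinates.

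Among all $w$ and all variables $x^w_{w\gamma}$ occurring in these degree-$d$ monomials, choose one with $\gamma$ of least height. By symmetry we may assume $w=1$. By Proposition 3.1, $\gamma$ is not simple. Choose $a$ as in the observation. By the same proposition, $x^{\sigma_a}_{\gamma^*}$ occurs in a degree-$d$ monomial at $\sigma_a$. This contradicts minimality. So the centralizer of $T$ is $T$.

### Vector fields of nonzero weight

The group $\mathrm{Aut}^0X$ is algebraic, with Lie algebra $H^0(X,TX)$ [MO]. The torus acts faithfully, because $I$ generates $\mathbb Z\Phi$. We have just shown that $H^0(X,TX)^T=\mathfrak t$.

It remains to exclude a vector field $\xi\ne0$ of weight $\chi\ne0$. Here this means that every term $x_{\gamma_1}\cdots x_{\gamma_d}\,\partial/\partial x_\beta$ of $\xi$, in every chart, has $\beta-\sum\gamma_i=\chi$.

As in [MSZ], we may assume by symmetry that $\chi$ is dominant. Then $\chi\le\beta\le\theta$ for some $\beta\in I$. So $\chi$ is a nonzero weight of the adjoint representation, and $\chi\in I$. Since $\theta\notin I$, the system is not simply laced and $\chi$ is the highest short root. In particular $\xi(x_a)=0$ for all $a\in\Delta$.

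*Claim: in each chart $X_w$ with $w\chi=\chi$, every term of $\xi$ has $\beta=\chi$.*

Otherwise choose a counterexample with $w^{-1}\beta$ of greatest height, and assume $w=1$. Then $\chi<\beta<\theta$. This is impossible in types $C_n$ and $B_2$. The table lists the remaining possibilities and chooses a simple root $a$ for each. Roots of $F_4$ are given by their coefficients.

| Type | $\chi$ | $\beta$ | $a$ |
|---|---|---|---|
| $B_n$ | $\varepsilon_1$ | $\varepsilon_1+\varepsilon_j$, $j\ge3$ | $\varepsilon_{j-1}-\varepsilon_j$ |
| $F_4$ | $1232$ | $1242$ | $\alpha_2$ |
| $F_4$ | $1232$ | $1342$ | $\alpha_1$ |
| $G_2$ | $2\alpha_1+\alpha_2$ | $3\alpha_1+\alpha_2$ | $\alpha_2$ |

In each row $a$ is long, orthogonal to $\chi$, and not in the support of $\beta-\chi$. Also $\sigma_a\beta=\beta+a$ and $\beta-\chi+a\le\chi$. Hence every $\gamma_i$ in our term satisfies $\gamma_i\ne a$ and $q(\gamma_i)=0$.

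Since $\xi(t)=0$, the monomial $\prod g_{\gamma_i}$ occurs in $\xi(g_\beta)$. So $t^{q(\beta)}\prod g^*_{\gamma_i}$ occurs in $\xi(g_\beta^*)$. Regularity forces $q(\beta)=0$, and then the same term occurs in the chart $X_{\sigma_a}$. As $\sigma_a\beta$ is higher than $\beta$, this contradicts our choice. The claim follows.

Thus $\xi=c\,\partial/\partial x_\chi$ on $X_1$, with $c\neq0$. Choose $a\in\Delta$ with $\chi+a\in\Phi$. In the notation of (1), $\chi=\gamma_j$ with $j<m$. Then
$$\xi(g^*)=c\,t^qZ^j(Y+tZ)^{k-1-j}$$
has degree $m-j>0$ in $t$, so it has a pole along $t^*=0$. This contradiction proves Theorem 1. ∎

### Proof of Theorem 3

Let $\varphi:\Phi\to\Phi'$ be an isomorphism with $\varphi(I)=w'I'$. It lifts to an isomorphism $\tilde\varphi:G\to G'$ that takes $T$ to $T'$, and takes $B$ and $H$ to the $w'$-conjugates of $B'$ and $H'$. So $gB\mapsto\tilde\varphi(g)w'B'$ is an isomorphism $F_\varphi:X(s,I)\to X(\varphi(s),I')$ inducing $\varphi$ on the tori.

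Conversely, let $F:X(s,I)\to X(s',I')$ be any isomorphism. By Theorem 1 it induces an isomorphism $T\to T'$, and hence an isomorphism $\varphi:\mathbb Z\Phi\to\mathbb Z\Phi'$. Comparing tangent weights at fixed points shows that $\varphi$ maps the sets $wI$ bijectively to the sets $w'I'$. Taking unions gives $\varphi(\Phi)=\Phi'$. So $\varphi$ preserves root strings and is an isomorphism of root systems. The map $F\circ F_\varphi^{-1}$ is $T'$-equivariant, so $\varphi(s)\approx_{I'}s'$.

For automorphisms, this identifies the image of the homomorphism $F\mapsto\varphi$. Its kernel is $T$, by Theorem 1. ∎

## 5. Theorem 2: necessity

**Lemma 5.1.** *Let $r\ge3$, and let $(s_1,\dots,s_r)$ and $(s'_1,\dots,s'_r)$ each have pairwise distinct squares. Put $s_{-i}=-s_i$, $s'_{-i}=-s'_i$ and $\rho_{ij}=(s_i'-s_j')/(s_i-s_j)$. Consider the following conditions, each imposed for all signed indices with distinct absolute values.*

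- *(R1) $\rho_{ik}/\rho_{jk}=\rho_{i,-k}/\rho_{j,-k}$.*
- *(R2) $r\ge4$ and $\rho_{ik}/\rho_{jk}=\rho_{il}/\rho_{jl}$.*
- *(R3) All $s_i,s_i'$ are nonzero, and $\rho_{ik}/\rho_{jk}=(s_i'/s_i)/(s_j'/s_j)$.*

*Under (R1) or (R2), $s$ and $s'$ are proportional or inverse. Under (R3), they are proportional.*

*Proof.* Both (R2) and (R3) imply (R1). Choose $k$ with $s_ks_k'\ne0$. By (R1), the ratio $R=\rho_{ik}/\rho_{i,-k}$ does not depend on the signed index $i$. Replacing $i$ by $-i$ inverts it, so $R=\pm1$.

If $R=1$, then $s_i's_k=s_k's_i$ for all $i$. If $R=-1$, then $s_is_i'=s_ks_k'=:c$ for all $i$. In the latter case
$$\rho_{ij}=-c/(s_is_j),\tag{7}$$
and (R3) would give $s_j/s_i=(s_j/s_i)^2$, which is false. ∎

Now let $f$ be as in Section 3. Assume that $I\ne\Delta$ and $s'\notin\mathbb C^*s$. Let $E$ be the set of empty edges, so that $I\subset I_E$.

### 5.1. No edge is partial

By Lemma 3.4, $I=I_E$. Since $I\ne\Delta,\Phi^+$, the diagram contains a path $a-b-c$ with $\{a,b\}$ empty and $\{b,c\}$ full. Call any such path *mixed*.

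For a mixed path, let $J$ be the component containing $b$ after the edges in $E$ are deleted. Let $\gamma\in\Phi_J^+$ have $b$-coefficient $1$. The only neighbour of $a$ in $J$ is $b$, and $\gamma$ is the only member of its $a$-string in $I$. So $\gamma^*=\sigma_a\gamma$.

By (2) and Lemma 3.4, $(\tau_{\sigma_a}/\tau_1)(\gamma)=\rho(\gamma)/\rho(\sigma_a\gamma)$. By Proposition 3.2, the left side equals its value at $b$. Hence
$$\rho(\gamma)/\rho(\sigma_a\gamma)=\rho(b)/\rho(\sigma_ab).\tag{8}$$
Taking $\gamma=\sigma_cb$ gives a relation that is symmetric in $a$ and $c$:
$$\rho(b)\,\rho(\sigma_a\sigma_cb)=\rho(\sigma_ab)\,\rho(\sigma_cb).\tag{9}$$

**Type A.** The translates of (9) say that $s_i\mapsto s_i'$ preserves all cross-ratios. So it is the restriction of a Möbius transformation.

**Types B and C.** The translates of (9) are (R1) if the path contains the double edge, and (R2) otherwise. So $s$ and $s'$ are inverse. This settles type C.

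In type B, suppose the double edge is full. Choose the mixed path so that $J=\{\alpha_j,\dots,\alpha_n\}$ and $a=\alpha_{j-1}$. Then (8) with $\gamma=\varepsilon_j$ gives (R3), a contradiction. So the double edge is empty, and $I=I_E=I_E\cap I^0$.

**Type D.** If $n=4$, label the diagram so that the fork edges are both full or both empty. The paths $\alpha_1-\alpha_2-\alpha_3$ and $\alpha_1-\alpha_2-\alpha_4$ are then mixed, and together they give (R2). If $n\ge5$, some path other than the fork $\alpha_{n-1}-\alpha_{n-2}-\alpha_n$ is mixed, and it gives (R2). In both cases $s$ and $s'$ are inverse.

If the fork were mixed, a translate of (9) would read
$$\rho_{12}\,\rho_{1,-2}=\rho_{13}\,\rho_{1,-3}.\tag{10}$$
By (7) this gives $s_2^2=s_3^2$, which is false. So $E$ contains both fork edges or neither.

**Type E.** The two three-vertex paths in an $A_4$ subdiagram are $W$-conjugate. In $E_6$, $E_7$ and $E_8$, such moves connect all three-vertex paths. So (9) holds for all of them. Thus (R2) and (10) hold on every conjugate of the standard $D_4$ subsystem. As in type D, it follows that $\rho$ is constant on each conjugate. This contradicts Lemma 3.3.

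**Type F₄.** Relation (9) involves only the lines spanned by roots. The similarity that reverses the Coxeter diagram permutes these lines and normalizes $W$. So to derive a contradiction from (9), we may assume that the path has type $B_3$.

The group $W$ is transitive on ordered triples $x,y,z$ of mutually orthogonal short roots, and (9) says that
$$\rho(x-z)\rho(y+z)=\rho(x+z)\rho(y-z)$$
for every such triple. Coordinate vectors give (R1), so $s$ and $s'$ are inverse in the coordinates $\varepsilon_1,\dots,\varepsilon_4$. Now take $x=\frac12(1,-1,1,-1)$, $y=\frac12(1,1,-1,-1)$ and $z=\frac12(1,-1,-1,1)$. This gives $\rho_{34}\rho_{13}=\rho_{12}\rho_{24}$. By (7), $s_2^2=s_3^2$, a contradiction.

### 5.2. The multiple edge is partial

**Types $C_n$ ($n\ge3$) and $F_4$.** Work in the standard $C_3$ subsystem, with its own coordinates. Its simple roots are $c=\varepsilon_1-\varepsilon_2$, $a=\varepsilon_2-\varepsilon_3$ and $b=2\varepsilon_3$. Put $\gamma=a+b$. By (3),
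$$\mu_1(\gamma)=\tau_1(\gamma)\rho(\varepsilon_2),\qquad\mu_{\sigma_c}(\gamma+c)=\tau_{\sigma_c}(\gamma+c)\rho(\varepsilon_1).$$

Suppose $\gamma+c\notin I$. Then (2) for the root $c$ gives $\rho(\varepsilon_1)/\rho(\varepsilon_2)=(\tau_1/\tau_{\sigma_c})(a)$. This is $1$ if $\{c,a\}$ is full, and $\rho(\varepsilon_1-\varepsilon_3)/\rho(\varepsilon_2-\varepsilon_3)$ if it is empty.

Suppose $\gamma+c\in I$, so that $\{c,a\}$ is full. We compute $\lambda_1(\gamma+c)$ in two ways. Using (2) for $c$ gives
$$\lambda_1(\gamma+c)=\tau_1(\gamma+c)\rho(\varepsilon_1)/\rho(\gamma+c).$$
Since $\gamma+c=\sigma_b(a+c)$, using (2) for $b$, Lemma 3.4 and (4) gives
$$\lambda_1(\gamma+c)=\lambda_{\sigma_b}(\gamma+c)=\tau_{\sigma_b}(\gamma+c)=\tau_1(\gamma+c)\rho(\varepsilon_2)/\rho(\gamma).$$
Hence $\rho(\varepsilon_1)/\rho(\varepsilon_2)=\rho(\varepsilon_1+\varepsilon_3)/\rho(\varepsilon_2+\varepsilon_3)$.

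So either $\rho(\varepsilon_1)=\rho(\varepsilon_2)$ holds with all its translates, or (R3) holds on every conjugate of $C_3$. In both cases $\rho$ is constant on each conjugate of $C_3$. This contradicts Lemma 3.3.

**Type $B_n$ ($n\ge2$).** Here $I\subset I^0$ and $\delta_1=\varepsilon_{n-1}+\varepsilon_n$. The translates of (5) say that $(s_i+s_j)^2/(s_is_j)$ is unchanged on replacing $s$ by $s'$. That is, $s_i'/s_j'=(s_i/s_j)^{\pm1}$.

If the pairs $\{i,j\}$ and $\{i,k\}$ had exponents $+1$ and $-1$, we would get $s_js_k/s_i^2=(s_j/s_k)^{\pm1}$, contradicting regularity. So all exponents agree, and $s$ and $s'$ are inverse.

It remains to prove $I_E\cap I^0\subset I$. For long roots this is Lemma 3.4. Suppose $\varepsilon_i\in I_E\setminus I$ with $i$ maximal. Then $i\le n-2$, the edges among $\alpha_i,\dots,\alpha_{n-1}$ are full, and $\varepsilon_{i+1}\in I$. We claim that
$$\mu_1(\varepsilon_j)=\tau_1(\varepsilon_j)\rho(\varepsilon_j+\varepsilon_n)\qquad(i<j\le n-1).$$

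For $j=n-1$ this is (3). Assume it for $j+1$, where $j\ge i$. Its translate by $\sigma=\sigma_{\alpha_j}$, together with Proposition 3.2, gives
$$\mu_\sigma(\varepsilon_j)=\tau_1(\varepsilon_j)\rho(\varepsilon_j+\varepsilon_n).$$
If $j>i$, then $\mu_\sigma(\varepsilon_j)=\mu_1(\varepsilon_j)$ by (2), which proves the claim. If $j=i$, then (2) gives $\mu_\sigma(\varepsilon_i)=\tau_1(\alpha_i)\mu_1(\varepsilon_{i+1})$. Hence $\rho(\varepsilon_i+\varepsilon_n)=\rho(\varepsilon_{i+1}+\varepsilon_n)$, contradicting Lemma 3.3.

**Type $G_2$.** Here $|I|$ is $3$ or $4$. In both cases (5) reads
$$\rho(3a+b)\rho(3a+2b)=\rho(a)\rho(a+b).$$
For each of the three positive short roots $\gamma$, let $\gamma^\perp$ be an orthogonal root and put $d_\gamma=\rho(\gamma)/\rho(\gamma^\perp)$. The translates of (5) say that any two of the $d_\gamma$ have product $1$. So they all equal $1$ or all equal $-1$.

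The first alternative gives $s'\in\mathbb C^*s$. The second gives $s'\in\mathbb C^*\sigma_\gamma s$ for every short root $\gamma$. Then $s$ is an eigenvector of a rotation of order three. So $s$ is isotropic, and $s'$ spans the other isotropic line. ∎

## 6. Theorem 2: sufficiency

Scaling $s$ does not change $X$, and the case $I=\Delta$ is [DPS, Theorem 11].

In classical types let $V$ be the standard representation, or its dual in type A. Let $S$ and $S'$ be the operators on $V$ given by $s$ and $s'$. Then $G/B$ is the variety of flags $V_1\subset\dots\subset V_r$ with $\dim V_i=i$, isotropic in types B, C and D. Here $r=n+1,n,n,n-1$ in types A, B, C, D respectively. The flag fixed by $B$ has weights $-\varepsilon_1,-\varepsilon_2,\dots$.

Label the edge $\{\alpha_i,\alpha_{i+1}\}$ by $i$, and in type D label both fork edges by $n-2$. Inspecting the roots shows that
$$X(s,I_E)=\{V_\bullet:\ SV_i\subset V_{i+1}\text{ for all }i\in E\}.$$
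In type B, intersecting the ideal with $I^0$ adds the condition $SV_n\subset V_n^\perp$. Put $\nu(i)=\#\{e\in E:e\ge i\}$, where $E$ is now a set of labels. Then $\nu(r)=0$.

### Types A, C and D

Write $S'=(c_1S+c_2)A^{-1}$ with $A=c_3S+c_4$ invertible. In types C and D take $A=S$. Define
$$V_i'=A^{\nu(i)}V_i.$$
If $i\notin E$, then clearly $V_i'\subset V_{i+1}'$. If $i\in E$, then both $V_i'$ and $S'V_i'$ lie in $A^{\nu(i+1)}(V_i+SV_i)\subset V'_{i+1}$. Since $V_r'=V_r$, isotropy is preserved.

This defines an equivariant morphism $X\to X'$. The same construction for the inverse transformation uses $A^{-1}$, up to a scalar, and gives the inverse morphism.

### Type B

Let $z$ be a unit vector spanning $\ker S=\ker S'$, and let $\pi$ be the orthogonal projection onto $z^\perp$. Scale $s'$ so that $S'S=\pi$. The operator $S$ is injective on isotropic subspaces.

The line bundle $V_n^\perp/V_n$ is $G$-equivariantly trivial. So there is an invariant linear form $\psi$ on the bundle $V_n^\perp$, with kernel $V_n$, such that $(x,y)=\psi(x)\psi(y)$. At a point of $X$ define
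$$\Theta:V_n\to V,\qquad \Theta x=Sx+\sqrt{-1}\,\psi(Sx)\,z .$$
This map is injective and has isotropic image. Also $S'\Theta x=\pi x$, so $(S'\Theta x,\Theta y)=(x,Sy)=0$ for $x,y\in V_n$. Finally,
$$S'\Theta Sx=Sx=\Theta x\qquad\text{whenever }x,Sx\in V_n.\tag{11}$$

By descending induction on $i$, we have $S^jV_i\subset V_n$ for $j\le\nu(i)$. Put $V_i'=\Theta S^{\nu(i)}V_i$. These spaces form an isotropic flag with $S'V_n'\subset (V_n')^\perp$. For $i\in E$, (11) gives $S'V_i'=\Theta S^{\nu(i+1)}V_i\subset V'_{i+1}$. So we have an equivariant morphism $X\to X'$.

Let $\Theta'$ be the analogous map for $X'$. The isotropic vectors $\Theta'\Theta x$ and $x$ have the same image under $\pi$, so their $z$-components agree up to sign. One sign works throughout, because the total space of $V_n$ over $X$ is irreducible. Changing the sign of $\sqrt{-1}$ in $\Theta'$ if necessary, we get $\Theta'\Theta=\mathrm{id}$.

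By (11), $\Theta'(S')^{\nu(i)}V_i'=\Theta'\Theta V_i=V_i$. So our morphism has a left inverse and is a closed immersion. Since $X$ and $X'$ are irreducible varieties of the same dimension, it is an isomorphism.

### Type G₂

Use the notation of Proposition 3.2 and its proof, with $m=3$ and $k\in\{2,3\}$. Identify the real span of the roots with $\mathbb C$ so that, up to scalars, $\gamma(s)=\gamma$ and $\gamma(s')=\bar\gamma$. The values of $\rho$ on the consecutive roots
$$b,\quad a+b,\quad 3a+2b,\quad 2a+b,\quad 3a+b,\quad a\tag{12}$$
then form a geometric progression, whose ratio $\eta$ is a primitive sixth root of unity. Put $\kappa=\rho(\delta_1)/\rho(a+b)$. The $w$-translate of this ratio is $\kappa^{\det w}$.

We first choose elements $\tau_w\in T$ with
$$\tau_{w\sigma_a}=\tau_w,\qquad \tau_{w\sigma_b}(wb)=\tau_w(wb),\qquad \tau_{w\sigma_b}(wa)=\kappa^{\det w}\tau_w(wa).$$
The prescriptions at the two ends of each edge of the Cayley graph agree. This graph is a 12-cycle. The product of the jumps around it is $\prod_w(w\omega^\vee)(\kappa)$, where $w$ runs over the six rotations and $\omega^\vee$ is the fundamental coweight dual to $a$. These six coweights sum to zero, so the $\tau_w$ exist.

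Define an equivariant isomorphism $f_1:X_1\to X_1'$ by letting it multiply $t$ by $\tau_1(a)$ and $g_j$ by $\tau_1(b+ja)\rho(\delta_j)$, for $0\le j<k$. Define $f_w:X_w\to X'_w$ by the translated formulas. It suffices to show that adjacent $f_w$ agree as rational maps, since then they and their inverses glue. By symmetry we need only compare $f_1$ with $f_{\sigma_a}$ and $f_{\sigma_b}$.

*Comparison with $f_{\sigma_a}$.* The coordinate $g_j^*=t^qg_j$ has weight $\sigma_a(b+(k-1-j)a)$. Since $\tau_{\sigma_a}=\tau_1$ and $\sigma_a\delta_{k-1-j}=\delta_j$, both maps multiply it by $\tau_1(b+(j+q)a)\rho(\delta_j)$. Both multiply $t^*$ by $\tau_1(a)^{-1}$. So they agree.

*Comparison with $f_{\sigma_b}$.* By (6), $f_1$ multiplies $u$, $x_a$ and $h_1$ by
$$\tau_1(b),\qquad \tau_1(a)\rho(a),\qquad \tau_{\sigma_b}(a+b)\rho(a+b)$$
respectively. In the chart $X_{\sigma_b}$ the functions $x_a$ and $h_1$ exchange roles, and $u$ is replaced by $1/u$. So $f_{\sigma_b}$ has the same three multipliers. This finishes the case $k=2$.

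Let $k=3$, so that $\kappa=\eta$. By (6), $f_1$ multiplies
$$p=h_2+x_ah_1/a(s)$$
by $\tau_1(2a+b)\rho(3a+b)$. Let $v$ be the vector from the proof of Lemma 2.1 for the simple root $b$, with root components $v_\gamma$. Then $p\,e_{2a+b}=v_{2a+b}+[v_a,v_{a+b}]/(2a(s))$. Exchanging $a$ and $a+b$, we see that the corresponding function on $X_{\sigma_b}$ is
$$p^*=h_2-x_ah_1/(a+b)(s).$$
The map $f_{\sigma_b}$ multiplies $p^*$ by $\tau_{\sigma_b}(2a+b)\rho(3a+2b)=\tau_1(2a+b)\,\eta^2\rho(3a+2b)$. Both maps multiply
$$p-p^*=\frac{(2a+b)(s)}{a(s)\,(a+b)(s)}\,x_ah_1$$
by $\tau_1(2a+b)\,\eta\,\rho(2a+b)$. By (12), these three multipliers are equal. So the two maps agree on the coordinates $u,x_a,h_1,p$.

This completes the proof of Theorem 2. ∎
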